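# Joint continuity of the local times of multifractional Brownian sheets: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be an $(N,d)$-multifractional Brownian sheet, of moving average or harmonizable type, with Hurst functional $H$ on an interval $I$, and put $Q(t)=\sum_{\ell=1}^N1/H_\ell(t)$. We prove that $B$ has a jointly continuous local time if $\operatorname{ess\,inf}_IQ>d$, assuming only that $H$ is measurable and stays away from $0$ and $1$. Under the usual regularity assumption on $H$, this condition is also necessary, and the Hölder exponent of the local time in the space variable is exactly $(\min_IQ-d)/2$. Under the same assumption, a local time exists if and only if $Q>d$ almost everywhere, and points are polar if and only if $\max_IQ\le d$. We also show that sectorial local non-determinism can fail.

## 1. Introduction

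Fractional Brownian motion has the same regularity at all times, fixed by its Hurst index. Multifractional Brownian motion, due to Peltier and Lévy Véhel [15] and Benassi, Jaffard and Roux [5], lets the index depend on time. Its anisotropic multiparameter analogues are the multifractional Brownian sheets (mfBs) of Ayache and Léger and of Herbin (see [11]). These have a moving average form and a harmonizable form, whose laws differ in general. We treat the two together.

Let $m:(0,1)\to\mathbb C\setminus\{0\}$ be smooth. For $t\ge0$ and $h\in(0,1)$, put
$$k_{t,h}(\xi)=m(h)\frac{e^{\mathrm it\xi}-1}{\xi^{h+1/2}}\quad(\xi>0),\qquad k_{t,h}(-\xi)=\overline{k_{t,h}(\xi)}.$$
For $t\in\mathbb R_+^N$ and $h\in(0,1)^N$, put $K_{t,h}=\bigotimes_\ell k_{t_\ell,h_\ell}$. This kernel lies in the real Hilbert space $\mathfrak H$ of those $f\in L^2(\mathbb R^N;\mathbb C)$ with $f(-\xi)=\overline{f(\xi)}$. Let $W_0,\dots,W_d$ be independent isonormal processes over $\mathfrak H$. Set $Z_k(t,h)=W_k(K_{t,h})$ and $Z=(Z_1,\dots,Z_d)$.

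**Definition 1.1.** Let $I=[a,b]\subset(0,\infty)^N$ be a non-degenerate interval, let $J=[\alpha,\beta]\subset(0,1)$, and let $H:I\to J^N$ be a Borel function. The $(N,d)$-mfBs with Hurst functional $H$ is $B(t)=Z(t,H(t))$. Its real-valued version is $B_0(t)=Z_0(t,H(t))$.

The choice $m\equiv1$ gives the harmonizable mfBs. For $m(h)=(2\pi)^{-1/2}\Gamma(h+\frac12)e^{-\mathrm i\pi(2h+1)/4}$, the function $k_{t,h}$ is the unitary Fourier transform of
$$\tilde k_{t,h}(y)=(t-y)_+^{h-1/2}-(-y)_+^{h-1/2},$$
and we obtain the moving average mfBs. Throughout, we write
$$Q(t)=\sum_{\ell=1}^N\frac1{H_\ell(t)},\qquad Q_*=\operatorname*{ess\,inf}_IQ,\qquad \rho_h(s,t)=\sum_{\ell=1}^N|t_\ell-s_\ell|^{h_\ell}.$$

Meerschaert, Wu and Xiao [14] studied the moving average mfBs under their Condition A: for some $\kappa\in(0,1)^N$, one has $H_\ell\le\kappa_\ell$ for all $\ell$ and $|H(t)-H(s)|\le c\rho_\kappa(s,t)$. Extending the result of Ayache, Wu and Xiao [2] for constant $H$, they proved that the local time is jointly continuous when $\min_IQ>d$. They left four questions open:

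- joint continuity for the harmonizable mfBs (Remark 3.10);
- existence of local times in the borderline case $\min_IQ=d$ (Remark 3.3);
- the conjecture that points are polar when $\max_IQ=d$ (Remark 5.2);
- sectorial local non-determinism of mfBs (Section 2).

The closest later work is by Ding, Peng and Xiao [8], who consider Gaussian and stable moving average sheets under the same regularity assumption. They show that a local time exists in $L^2(\mathbb P\times\lambda_d)$ exactly when $Q\ge d$ and $\int_I(Q-d)^{-1}\,dt<\infty$. For joint continuity they give a sufficient condition only. Ayache, Shieh and Xiao [1] proved local non-determinism and joint continuity for the isotropic harmonizable field, which is not a sheet. For $N=d=1$, Boufoussi, Dozzi and Guerbaz [6] obtained square integrable local times of the moving average process with measurable $H$.

We show that $Q_*>d$ implies joint continuity for every Borel $H$ and every $m$ (Theorem 3.1). The converse results use the following consequence of Condition A.

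**Condition B.** $|H(t)-H(s)|\le c\rho_{H(s)}(s,t)$ for all $s,t\in I$.

Under Condition B we prove the following (Theorems 3.1, 4.1 and 5.1).

- The local time is jointly continuous **if and only if** $\min_IQ>d$.
- In that case, almost surely, it is $C^\gamma$ in space for every $\gamma<(Q_*-d)/2$ and for no $\gamma>(Q_*-d)/2$.
- A local time exists if and only if $Q>d$ almost everywhere on $I$.
- Points are polar if and only if $\max_IQ\le d$.

The converse for joint continuity is false if $H$ is merely continuous (Remark 3.3). Finally, Theorem 6.1 answers the fourth question in the negative. We do not decide the endpoint $\gamma=(Q_*-d)/2$, nor whether sectorial local non-determinism holds for smooth $H$.

Our proofs do not use local non-determinism. Its place is taken by a bound for each eigenvalue of the covariance matrix, obtained from an inequality of the type introduced by Ingham [12] and the min–max principle. Otherwise, Section 3 follows Berman's Fourier method (see [9]) and the interpolation between coordinates used in [2, 14].

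The paper is organized as follows. Section 2 contains the covariance estimates. Section 3 proves joint continuity, and Section 4 proves the converse and the polarity criterion. Section 5 shows that the Hölder exponent is optimal. Section 6 gives the counterexample to sectorial local non-determinism.

We write $\lambda_n$ for Lebesgue measure on $\mathbb R^n$, $U(y,r)$ for an open ball and $\|\cdot\|$ for the norm of $L^2(\mathbb R^N;\mathbb C)$. The letter $c$ denotes a positive finite constant that may change from line to line. It may depend on $N,d,I,J,m$ and on parameters that have been fixed, but never on the scale $R$. In Sections 2 and 3 it does not depend on $H$. The constants $c_{2,1}$ and $c_{2,2}$ depend only on $N,I,J,m$.

## 2. Preliminaries

A change of variables gives
$$\|\partial_h^j(k_{t,h}-k_{s,h})\|_{L^2(\mathbb R)}\le c_j|t-s|^h\big(1+\big|\log|t-s|\big|\big)^j\qquad(h\in J).$$
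Hence all $h$-derivatives of $K_{t,h}$ are bounded in $\mathfrak H$ on $I\times J^N$. Telescoping the tensor products gives, for each $\epsilon\in(0,1)$,
$$\|K_{t,h}-K_{s,h}\|\le c\rho_h(s,t),\qquad\|\nabla_hK_{t,h}-\nabla_hK_{s,h}\|\le c_\epsilon\rho_h(s,t)^{1-\epsilon}.\tag{2.1}$$
We always use a continuous version of $Z$.

The first lemma provides test functions that are localized in one coordinate.

**Lemma 2.1.** *Fix $\ell$ and $\Lambda\ge1$. There are unit vectors $\Phi_s\in L^2(\mathbb R^N;\mathbb C)$, $s\in[a_\ell,b_\ell]$, such that $|\langle\Phi_s,\Phi_{s'}\rangle|\le c(1+\Lambda|s-s'|)^{-2}$ and, for $(t,h)\in I\times J^N$,*
$$\langle K_{t,h},\Phi_s\rangle=\Lambda^{-h_\ell}z(t,h)\big[G_{h_\ell}(\Lambda(t_\ell-s))-G_{h_\ell}(-\Lambda s)\big].\tag{2.2}$$
*Here $c^{-1}\le|z(t,h)|\le c$, $G_{h_\ell}(0)\ge c^{-1}$, and $|G_{h_\ell}(x)|\le c_p(1+|x|)^{-p}$ for every $p$. The constants do not depend on $\Lambda$.*

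**Proof.** Take a non-negative $\chi\in C_c^\infty(1,2)$ with $\int\chi^2=1$. Let $\Phi_s$ be the tensor product whose $\ell$th factor is $\Lambda^{-1/2}e^{\mathrm is\xi}\chi(\xi/\Lambda)$ and whose other factors are $\psi$, the $L^2$-normalized indicator of $(0,1/\max_ib_i)$. Then (2.2) holds with
$$G_{h_\ell}(x)=\int e^{\mathrm ix\xi}\xi^{-h_\ell-1/2}\chi(\xi)\,d\xi,\qquad z(t,h)=m(h_\ell)\prod_{i\ne\ell}\langle k_{t_i,h_i},\psi\rangle.$$
The imaginary part of $\langle k_{t_i,h_i},\psi\rangle/m(h_i)$ is $\int\sin(t_i\xi)\xi^{-h_i-1/2}\psi(\xi)\,d\xi$, which is bounded away from zero. The decay estimates follow by integration by parts. $\square$

**Lemma 2.2.** *Let $0<r\le1$, and let $(t^j,h^j)\in I\times J^N$, $1\le j\le n$. Suppose that, for some $\ell$ and $\bar h\in J$, we have $h^j_\ell\le\bar h$ for all $j$ and $|t^i_\ell-t^j_\ell|\ge r$ for $i\ne j$. Then*
$$\Big\|\sum_{j=1}^nu_jK_{t^j,h^j}\Big\|\ge c_{2,1}r^{\bar h}|u|\qquad\forall u\in\mathbb R^n.$$

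**Proof.** Let $f$ denote the sum. Take $\Lambda=M/r$ with $M$ large, and put $v_j=u_j\Lambda^{-h_\ell^j}z(t^j,h^j)$. By (2.2),
$$\langle f,\Phi_{t^i_\ell}\rangle=G_{h^i_\ell}(0)v_i+\sum_jA_{ij}v_j,\qquad|A_{ij}|\le c\mathbf 1_{\{i\ne j\}}(\Lambda|t^i_\ell-t^j_\ell|)^{-2}+c\Lambda^{-2}.$$
The points are $r$-separated and $n\le c/r$. So the absolute row and column sums of $A$, and hence its operator norm, are at most $cM^{-2}$. For the same reason, the Gram matrix of the $\Phi_{t^i_\ell}$ has norm at most $1+cM^{-2}$. For a large $M$ depending only on $N,I,J,m$, we conclude that
$$2\|f\|^2\ge\sum_i|\langle f,\Phi_{t^i_\ell}\rangle|^2\ge c^{-1}|v|^2\ge c^{-1}\Lambda^{-2\bar h}|u|^2.\qquad\square$$

The case $n=2$, applied for each $\ell$, gives
$$\|K_{t,h}-K_{s,h}\|\ge c^{-1}\rho_h(s,t).\tag{2.3}$$

The next estimate is usually derived from local non-determinism.

**Proposition 2.3.** *Let $t^1,\dots,t^n\in I$ satisfy $t^1_\ell\le\dots\le t^n_\ell$ and $H_\ell(t^j)\le\bar h$ for all $j$, where $\bar h\in J$. Then*
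$$\det\operatorname{Cov}(B_0(t^1),\dots,B_0(t^n))\ge c_{2,2}^n\prod_{j=2}^n(t^j_\ell-t^{j-1}_\ell)^{2\bar h}.$$

**Proof.** We may assume that the $t^j_\ell$ are distinct. Put $\Delta_1=1$ and $\Delta_j=\min\{1,t^j_\ell-t^{j-1}_\ell\}$ for $j\ge2$. Let $\Delta_1^*\ge\dots\ge\Delta_n^*$ be the same numbers in decreasing order.

Fix $k$, and select the $k$ indices with the largest $\Delta_j$. If $i<j$ are both selected, then $t^j_\ell-t^i_\ell\ge\Delta_j\ge\Delta_k^*$. By Lemma 2.2, the corresponding $k\times k$ principal submatrix of the covariance matrix has all its eigenvalues at least $c_{2,1}^2(\Delta_k^*)^{2\bar h}$. By the min–max principle, the same bound holds for the $k$th largest eigenvalue of the full matrix. Multiply over $k$, and note that $\Delta_j\ge c^{-1}(t^j_\ell-t^{j-1}_\ell)$ because $I$ is bounded. $\square$

For $R\ge1$ and $\epsilon\in(0,\frac12)$, put
$$r_\ell(t)=R^{-(1-\epsilon)/H_\ell(t)}\le R^{-1/2}.$$
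We call $(t^1,\dots,t^n)\in I^n$ *clustered* if for every $i$ and every $\ell$ there is $j\ne i$ with $|t^i_\ell-t^j_\ell|\le r_\ell(t^i)$. The index $j$ may depend on $\ell$.

**Lemma 2.4.** *Fix $n$ and $\epsilon$. If $(t^1,\dots,t^n)$ is not clustered and $u^1,\dots,u^n\in\mathbb R^d$ satisfy $R\le|u^j|\le4R$, then*
$$0\le\mathbb E\exp\Big(\mathrm i\sum_j\langle u^j,B(t^j)\rangle\Big)\le c\exp(-R^\epsilon/c).$$

**Proof.** Choose $i$ and $\ell$ for which the clustering condition fails, and $k$ with $|u^i_k|\ge R/\sqrt d$. Take $\Lambda=R^{(1-\epsilon/2)/H_\ell(t^i)}$, so that $\Lambda r_\ell(t^i)\ge R^{\epsilon/2}$. By (2.2),
$$\Big|\Big\langle\sum_ju^j_kK_{t^j,H(t^j)},\Phi_{t^i_\ell}\Big\rangle\Big|\ge c^{-1}R^{\epsilon/2}-c_pnR^{1-p\epsilon/2}.$$
Taking $p>2/\epsilon$ shows that $\sum_j\langle u^j,B(t^j)\rangle$ has variance at least $R^\epsilon/c$ for large $R$. $\square$

We close this section with some definitions; see [9]. For a Borel set $E\subseteq I$, the occupation measure is $\mu_E(\bullet)=\lambda_N\{t\in E:B(t)\in\bullet\}$. Its density, when there is one, is the local time $L(\bullet,E)$. The local time is *jointly continuous* on $I$ if, almost surely, it can be chosen so that $(x,t)\mapsto L(x,[a,t])$ is continuous on $\mathbb R^d\times I$.

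We write $C^\gamma$ for the space of functions on $\mathbb R^d$ with bounded continuous derivatives up to order $\lfloor\gamma\rfloor$, those of top order being Hölder continuous with exponent $\gamma-\lfloor\gamma\rfloor$.

## 3. Local times: existence and joint continuity

No regularity of $H$ is assumed in this section.

**Theorem 3.1.** *If $Q_*>d$, then $B$ has a jointly continuous local time on $I$. Moreover, if $\gamma,\delta>0$ satisfy $d+2\gamma<(1-\delta)Q_*$, then almost surely $t\mapsto L(\bullet,[a,t])$ is $\delta$-Hölder continuous from $I$ into $C^\gamma$.*

We use a Littlewood–Paley decomposition. Let $\varphi^0$ be a radial Schwartz function whose Fourier transform equals $1$ for $|u|\le1$ and $0$ for $|u|\ge2$. Define $\varphi$ by $\hat\varphi(u)=\hat\varphi^0(u/2)-\hat\varphi^0(u)$, and put $\varphi_R=R^d\varphi(R\,\bullet)$. Then $\hat\varphi_R$ is supported in $\{R\le|u|\le4R\}$, and in the sense of distributions
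$$\mu_E=\varphi^0*\mu_E+\sum_{k\ge0}\varphi_{2^k}*\mu_E.\tag{3.1}$$

**Lemma 3.2.** *Let $q,\gamma,\delta>0$ satisfy $d+2\gamma<(1-\delta)q$, and let $n\ge1$. For every $R\ge1$ and every Borel set $E\subseteq I$ on which $Q\ge q$ almost everywhere,*
$$\big(\mathbb E\|\varphi_R*\mu_E\|_\infty^n\big)^{1/n}\le c\lambda_N(E)^\delta R^{-\gamma},$$
*where $c$ does not depend on $E$.*

**Proof.** Fix $\gamma'>\gamma$ with $d+2\gamma'<(1-\delta)q$. Divide $J^N$ into finitely many small cubes, and split $E$ according to the cube containing $H(t)$. By the triangle inequality, we may assume that $H_\ell\le\bar h_\ell$ on $E$, where $\bar q=\sum_\ell1/\bar h_\ell$ satisfies $d+2\gamma'<(1-\delta)\bar q$. Choose $\epsilon\in(0,\frac12)$ such that
$$(1-\epsilon)\big((1-\delta)\bar q-d\big)\ge2\gamma'.$$

Write $f=\varphi_R*\mu_E$. For even $n$, Fourier inversion gives
$$\mathbb Ef(x)^n\le c\int_{E^n}\int_{\{R\le|u^j|\le4R\ \forall j\}}\mathbb E\exp\Big(\mathrm i\sum_j\langle u^j,B(t^j)\rangle\Big)\,d\bar u\,d\bar t.$$
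By Lemma 2.4, the configurations that are not clustered contribute at most $c\lambda_N(E)^nR^{nd}e^{-R^\epsilon/c}$.

For a clustered configuration, extend the inner integral to $\mathbb R^{nd}$, where it equals $c(\det\operatorname{Cov})^{-d/2}$. Let $\Delta_{\ell,2},\dots,\Delta_{\ell,n}$ be the gaps between the ordered $\ell$th coordinates. Take the geometric mean over $\ell$ of the bounds in Proposition 2.3, with weights $1/(\bar h_\ell\bar q)$. This gives
$$(\det\operatorname{Cov})^{-d/2}\le c\prod_{\ell=1}^N\prod_{j=2}^n\Delta_{\ell,j}^{-d/\bar q}.$$
In each coordinate $\ell$, every point is an endpoint of a gap of length at most $R^{-(1-\epsilon)/\bar h_\ell}$. Hence there are at least $n/2$ such gaps.

Apply Hölder's inequality with exponents $1/\delta$ and $p=1/(1-\delta)$, and integrate in the gap variables. Since $pd/\bar q<1$, the clustered configurations contribute at most
$$c\lambda_N(E)^{n\delta}\Big(\prod_\ell R^{-\frac n2(1-\epsilon)(1-pd/\bar q)/\bar h_\ell}\Big)^{1/p}\le c\lambda_N(E)^{n\delta}R^{-n\gamma'}.$$
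Thus, for every even $n$,
$$\sup_x\mathbb Ef(x)^n\le c\big(\lambda_N(E)^\delta R^{-\gamma'}\big)^n.\tag{3.2}$$

It remains to move the supremum inside the expectation. We have $|\varphi_R(x-y)|\le cR^d(1+|y|)^{d+1}(1+|x|)^{-d-1}$, and so
$$(\mathbb Ef(x)^2)^{1/2}\le c\lambda_N(E)R^d(1+|x|)^{-d-1}.$$
Since $\hat f$ is supported in $\{|u|\le4R\}$, Bernstein's inequality gives $\|f\|_\infty^n\le cR^d\int|f|^n$. By the Cauchy–Schwarz inequality and (3.2),
$$\mathbb E\|f\|_\infty^n\le cR^d\int(\mathbb Ef(x)^{2n-2})^{1/2}(\mathbb Ef(x)^2)^{1/2}\,dx\le c\lambda_N(E)^{n\delta}R^{2d-(n-1)\gamma'}.$$
This proves the lemma for large $n$, and hence for all $n$. $\square$

Since $\|\varphi^0*\mu_E\|_\infty\le c\lambda_N(E)$, the lemma and (3.1) show that, for $E$ as in the lemma, $\mu_E$ almost surely has a continuous density, with
$$\mathbb E\|L(\bullet,E)\|_\infty\le c\lambda_N(E)^\delta.\tag{3.3}$$

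**Proof of Theorem 3.1.** Choose $\gamma'>\gamma$ and $\delta'>\delta$ with $d+2\gamma'<(1-\delta')Q_*$. The process $f_k(t)=\varphi_{2^k}*\mu_{[a,t]}$ has continuous paths in $C_0(\mathbb R^d)$, and $f_k(a)=0$. The symmetric difference of $[a,s]$ and $[a,t]$ has measure at most $c|t-s|$. So Lemma 3.2 gives, for every $n$,
$$\big(\mathbb E\|f_k(t)-f_k(s)\|_\infty^n\big)^{1/n}\le c2^{-k\gamma'}|t-s|^{\delta'}.$$
By Kolmogorov's criterion for Banach-valued fields, the $\delta$-Hölder norm of $f_k:I\to C_0(\mathbb R^d)$ has expectation at most $c2^{-k\gamma'}$. Bernstein's inequality gives $\|f_k(t)-f_k(s)\|_{C^\gamma}\le c2^{k\gamma}\|f_k(t)-f_k(s)\|_\infty$.

Therefore, almost surely, the series (3.1) with $E=[a,t]$ converges in the space of $\delta$-Hölder maps from $I$ to $C^\gamma$. Its sum is a density of $\mu_{[a,t]}$ for all $t$ simultaneously. $\square$

**Remark 3.3.** If $H$ is merely continuous, the condition $Q_*>d$ is not necessary. Take $N=1$, $d=2$, $I=[1,2]$, $J=[\frac14,\frac12]$ and $h_j=\frac12-\frac1{j+3}$. By (3.3), there are $c_j,\delta_j>0$, independent of $H$, such that $\mathbb E\|L(\bullet,E)\|_\infty\le c_j\lambda_1(E)^{\delta_j}$ whenever $H\le h_{j+1}$ on $E$.

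Choose $1=e_1>e_2>\cdots\to0$ with $\sum_jc_je_j^{\delta_j}<\infty$. Set $H(1+e_j)=h_j$ and $H(1)=\frac12$, and interpolate linearly. With $E_j=[1+e_{j+1},1+e_j]$, the series $\sum_jL(x,E_j\cap[1,t])$ almost surely converges uniformly in $(x,t)$. So the local time is jointly continuous, although $Q_*=d$.

## 4. Necessity and polarity of points

In this section and the next we assume Condition B, and constants may depend on $H$. Then $H$ is $\alpha$-Hölder continuous, $B$ is continuous and $Q_*=\min_IQ$. Put
$$\rho(s,t)=\rho_{H(s)}(s,t),\qquad I_0=\{t\in I:Q(t)\le d\}.$$

**Theorem 4.1.** *Assume Condition B.*

(i) *$B$ has a jointly continuous local time on $I$ if and only if $\min_IQ>d$. If $\min_IQ\le d$, then almost surely $\mu_I$ has no bounded density.*

(ii) *Almost surely, $\mu_{I\setminus I_0}$ is absolutely continuous and $\lambda_d(B(I_0))=0$. In particular, $B$ has a local time on $I$ if and only if $\lambda_N(I_0)=0$.*

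(iii) *For every $x\in\mathbb R^d$, $\mathbb P\{x\in B(I_0)\}=0$. Moreover, $\mathbb P\{x\in B(I)\}>0$ if and only if $\max_IQ>d$.*

For example, let $N=1$, $d=2$ and $H(t)=\frac12-|t-t_0|^{3/4}$ on a short interval containing $t_0$. The moving average process has a square integrable local time by [8]. By (i), this local time is almost surely unbounded.

The use of large sojourn times to cover the range goes back to Talagrand [16], and has recently been developed by Hakiki, Lee and Xiao [10]. We replace their quantitative estimates by a zero–one law and compactness. The passage from a null range to polarity is the one used by Dalang, Mueller and Xiao [7].

For that last step we need a slightly more general field. Fix $x\in\mathbb R^d$ and a function $g:I\to[\frac12,2]$ with $|g(t)-g(s)|\le c\rho(s,t)$. Let $Y=(B-x)/g$, and let $\mu^Y$ be its occupation measure on $I$. We have
$$g(t)(Y(t)-Y(s))=B(t)-B(s)+(B(s)-x)\Big(1-\frac{g(t)}{g(s)}\Big).\tag{4.1}$$
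By (2.1) and Condition B, it follows that $\|Y(t)-Y(s)\|_{L^n(\mathbb P)}\le c_n\rho(s,t)$ for all $n$.

**Lemma 4.2.** *For each $s\in I_0$, almost surely*
$$\limsup_{r\to0}r^{-d}\mu^Y(U(Y(s),r))=\infty.$$

**Proof.** Write $h=H(s)$, $q=Q(s)$, $\rho=\rho(s,t)$ and $f_t=K_{t,h}-K_{s,h}$. By (2.1) and (2.3), $c^{-1}\rho\le\|f_t\|\le c\rho$. If $\phi$ is bounded and has compact support away from the coordinate hyperplanes, then $\langle f_t,\phi\rangle=O(|t-s|)=o(\rho)$ as $t\to s$. Such $\phi$ are dense, so $f_t/\rho\to0$ weakly. By Condition B and the continuity of $\nabla_hK$,
$$K_{t,H(t)}-K_{s,h}=f_t+(H(t)-h)\cdot\nabla_hK_{s,h}+o(\rho)\quad\text{in }\mathfrak H.\tag{4.2}$$

Choose an orthonormal basis $(e_i)$ of $\mathfrak H$ such that $K_{s,h}$ and the $\partial_{h_\ell}K_{s,h}$ lie in the span of $e_1,\dots,e_{N+1}$. Let $\mathcal F_n=\sigma(W_k(e_i):i\le n,\ 1\le k\le d)$, and fix $n>N$. The projection of $f_t$ on the span of $e_1,\dots,e_n$ is $o(\rho)$.

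Hence, by (4.2), the conditional law of the vector (4.1) given $\mathcal F_n$ is Gaussian with independent coordinates of standard deviation $\|f_t\|+o(\rho)$. Its mean has norm at most $(\Xi+o(1))\rho$, where
$$\Xi=c\big(1+|x|+|Z(s,h)|+|\nabla_hZ(s,h)|\big).$$
Only the $o$-terms depend on $n$. So there is an $\mathcal F_{N+1}$-measurable $\Theta>0$, independent of $n$, such that
$$\mathbb P\{|Y(t)-Y(s)|<r\mid\mathcal F_n\}\ge\Theta(r/\rho)^d\qquad(0<r\le\rho)\tag{4.3}$$
for all $t$ close enough to $s$. How close may depend on $n$ and on the sample point.

By scaling, $\lambda_N\{t\in I:\rho(s,t)\le r\}=c_sr^q$ for small $r$. Fix an integer $A\ge2$, and put
$$T_r=r^{-q}\lambda_N\{t\in I:r\le\rho(s,t)\le Ar,\ |Y(t)-Y(s)|<r\}.$$
For small $r$ we have $T_r\le c_sA^q$ and, by (4.3),
$$\mathbb E[T_r\mid\mathcal F_n]\ge2\Theta_A,\qquad\text{where }\Theta_A=\tfrac12\Theta c_sq\int_1^Av^{q-d-1}\,dv.$$
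These two bounds give $\mathbb P\{T_r\ge\Theta_A\mid\mathcal F_n\}\ge\Theta_A/(c_sA^q)$ for small $r$.

Let $\Omega_A$ be the event that $T_{1/j}\ge\Theta_A$ for infinitely many $j$. By the conditional Fatou lemma,
$$\mathbb P(\Omega_A\mid\mathcal F_n)\ge\Theta_A/(c_sA^q)>0.$$
This lower bound does not depend on $n$, so Lévy's zero–one law gives $\mathbb P(\Omega_A)=1$. Thus, almost surely,
$$\limsup_{r\to0}r^{-q}\mu^Y(U(Y(s),r))\ge\sup_A\Theta_A>0.$$
This proves the lemma if $q<d$. If $q=d$, then $\sup_A\Theta_A=\infty$. $\square$

**Proposition 4.3.** *Almost surely, $\lambda_d(Y(I_0))=0$.*

**Proof.** For $M>0$, let $O_M=\{y:\sup_{r>0}r^{-d}\mu^Y(U(y,r))>M\}$. This set is open, and the Hardy–Littlewood maximal inequality gives $\lambda_d(O_M)\le c/M$. It therefore suffices to prove that $\lambda_d(Y(F_M))=0$ almost surely, where $F_M$ is the random compact set $\{s\in I_0:Y(s)\notin O_M\}$.

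By Lemma 4.2, $\mathbb P\{s\in F_M\}=0$ for each $s$. Since $F_M$ is closed, $\mathbb P\{F_M\cap U(s,r)\ne\varnothing\}\to0$ as $r\to0$. By compactness of $I$,
$$p(r):=\sup_{s\in I}\mathbb P\{F_M\cap U(s,r)\ne\varnothing\}\to0.$$

Divide each side of $I$ into $k$ equal parts. In each resulting cell that meets $I_0$, choose a point $s\in I_0$, and divide the $\ell$th side of the cell into $\lceil k^{1/H_\ell(s)-1}\rceil$ equal parts. Since $Q(s)\le d$, we obtain in total at most $2^Nk^d$ intervals $T$, and they cover $I_0$.

On a cell, $|H-H(s)|\le ck^{-\alpha}$, so $k^{-H_\ell(t)/H_\ell(s)}\le c/k$. If $T$ is parametrized affinely by $v\in[0,1]^N$, it follows that $\rho(t,t')\le ck^{-1}|v-v'|^\alpha$ on $T$. Kolmogorov's criterion then gives $\mathbb E[(\operatorname{diam}Y(T))^{2d}]\le ck^{-2d}$. By the Cauchy–Schwarz inequality,
$$\mathbb E\lambda_d(Y(F_M))\le c\sum_T\mathbb E\big[\mathbf 1_{\{T\cap F_M\ne\varnothing\}}(\operatorname{diam}Y(T))^d\big]\le c\,p(c/k)^{1/2}.$$
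Let $k\to\infty$. $\square$

**Proof of Theorem 4.1.** (i) Sufficiency is Theorem 3.1. If $I_0\ne\varnothing$, Lemma 4.2 with $g=1$ and $x=0$ excludes a bounded density. A continuous density would be bounded, since it vanishes outside the compact set $B(I)$.

(ii) Apply (3.3) to each set $\{Q\ge d+1/j\}$, and apply Proposition 4.3 with $g=1$ and $x=0$.

(iii) Fix $t^0\in I$ and let $g(t)=\operatorname{Cov}(B_0(t),B_0(t^0))/\operatorname{Var}B_0(t^0)$. By the Cauchy–Schwarz inequality, $|g(t)-g(s)|\le c\rho(s,t)$. By covering $I$ with finitely many small intervals, we may assume that $\frac12\le g\le2$ on $I$.

The field $B-gB(t^0)$ is independent of $B(t^0)$, and hence so is $Y'=Y-B(t^0)$. The set $Y'(I_0)$ is a translate of $Y(I_0)$, so it is null by Proposition 4.3. Now $x\in B(I_0)$ if and only if $-B(t^0)\in Y'(I_0)$. This event has probability zero, because $B(t^0)$ has a density. In particular, points are polar when $\max_IQ\le d$.

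If $\max_IQ>d$, choose a non-degenerate interval $T\subseteq I$ with $\min_TQ>d$, and let $p_t$ be the density of $B(t)$. Then $\mathbb EL(x,T)=\int_Tp_t(x)\,dt>0$. This identity holds for almost every $x$ by Fubini's theorem, and for every $x$ because both sides are continuous, by (3.3). Finally, $L(x,T)>0$ implies $x\in B(T)$. $\square$

## 5. Hölder conditions for $L(\bullet,I)$

Spatial exponents of the form $(Q-d)/2$ are known to be attainable for Gaussian fields with suitable local non-determinism; see, for instance, Lee [13]. Bechtold, Harang and Kern [4] study Gaussian sheets on the scale of Bessel potential spaces. We now show that the exponent in Theorem 3.1 cannot be raised for any $H$ satisfying Condition B.

**Theorem 5.1.** *Assume Condition B and $Q_*>d$. Almost surely, $L(\bullet,I)\notin C^\gamma$ for every $\gamma>(Q_*-d)/2$.*

Let $\mathcal U_R=\{u\in\mathbb R^d:R\le|u|\le2R\}$. For a Borel set $G\subseteq I^2$, define the real random variable
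$$S(G)=\int_{\mathcal U_R}\int_Ge^{\mathrm i\langle u,B(t)-B(s)\rangle}\,ds\,dt\,du.$$
Then $S(E\times E)=\int_{\mathcal U_R}|\hat\mu_E(u)|^2\,du\ge0$. Put
$$D=\{(s,t)\in I^2:|t_\ell-s_\ell|\le r_\ell(s)\text{ for all }\ell\}.$$
Below, $O(\epsilon)$ in an exponent denotes a quantity bounded by $\epsilon$ times a constant depending only on $N,d,J$.

**Lemma 5.2.** *If $\epsilon$ is small enough, then $(\mathbb ES(G)^2)^{1/2}\le cR^{d-Q_*-1/10}$ for all Borel sets $G\subseteq I^2\setminus D$.*

**Proof.** We may assume that $R$ is large. The second moment is the integral of
$$\mathbb E\exp\big(\mathrm i\langle u,B(t^2)-B(t^1)\rangle+\mathrm i\langle v,B(t^4)-B(t^3)\rangle\big)\in[0,1]\tag{5.1}$$
over $u,v\in\mathcal U_R$ and $(t^1,t^2),(t^3,t^4)\in G$. By Lemma 2.4, only clustered configurations matter.

We first bound their volume. Split $I$ into finitely many sets on which each $1/H_\ell$ oscillates by at most $\epsilon$. Fix the sets containing $t^1,\dots,t^4$, and let $r_{\ell,j}$ be the supremum of $r_\ell$ on the set containing $t^j$. Then $\prod_\ell r_{\ell,j}\le R^{-Q_*+O(\epsilon)}$.

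In coordinate $\ell$, assign to each point $j$ an adjacent gap of length at most $r_{\ell,j}$. A gap assigned to both its endpoints $i,j$ has length at most $(r_{\ell,i}r_{\ell,j})^{1/2}$. A gap assigned only to $j$ has length at most $R^{-1/4}r_{\ell,j}^{1/2}$. Summing over the finitely many orderings and assignments, the clustered configurations have volume at most $cR^{-2Q_*+O(\epsilon)}$.

Suppose that in some coordinate the middle one of the three gaps is at most $R^{-1/4}$. Either this gap is unassigned, or an outer gap is assigned only once. In both cases the volume bound improves by a factor $R^{-1/4}$. These configurations therefore contribute at most $cR^{2d-2Q_*-1/4+O(\epsilon)}$.

In every other clustered configuration, the points form two pairs in each coordinate, more than $R^{-1/4}$ apart, and each $t^j_\ell$ is within $r_\ell(t^j)$ of its partner. Since $(t^1,t^2)\notin D$, there is a coordinate $\ell$ in which the partner of $t^1$ is $t^3$ or $t^4$.

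Test against $\Phi_{t^1_\ell}$ with $\Lambda=R^{1/2}$. By (2.2), the $k$th component of the Gaussian variable in (5.1) has standard deviation at least $|\zeta_1u_k+\zeta_2v_k|-c$. Here $\zeta_1,\zeta_2\in\mathbb C$ depend only on the configuration, and $|\zeta_1|\ge c^{-1}R^{-1/2}$. So for fixed $v$, the integral of (5.1) in $u$ is at most $cR^{d/2}$. These configurations contribute at most $cR^{3d/2-2Q_*+O(\epsilon)}$, and the lemma follows. $\square$

**Proof of Theorem 5.1.** Fix a small $\delta\in(0,1/(10N))$, and then take $\epsilon$ much smaller than $\delta$. Let $s^0$ minimize $Q$, and put $h=H(s^0)$. Let $T=T_R\subseteq I$ be a cube of side $R^{-\delta}$ containing $s^0$, and put $M_R=R^{d-Q_*-N\delta}$. We write $o_P$ for smallness in probability as $R\to\infty$.

*Step 1: localization.* If $(s,t)\in D\cap(T\times(I\setminus T))$, then $s$ is within $R^{-1/2}$ of the boundary of $T$. So this set has measure at most $cR^{-1/2-Q_*+O(\epsilon)}$. Together with Lemma 5.2, this gives $S(T\times(I\setminus T))=o_P(M_R)$. Since $S((I\setminus T)^2)\ge0$, we obtain
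$$S(I^2)\ge S(T^2)-o_P(M_R),\qquad S(T^2)=S(D_T)+o_P(M_R),\tag{5.2}$$
where $D_T=D\cap T^2$. Note that $\lambda_d(\mathcal U_R)\lambda_{2N}(D_T)\le cR^{O(\epsilon)}M_R$.

*Step 2: freezing the index.* On $T$ we have $|H-h|\le cR^{-\alpha\delta}$. Distinguishing whether or not $|t_\ell-s_\ell|\ge R^{-1/\alpha}$, Condition B gives
$$R|H(t)-H(s)|\le c\big(1+R\rho_h(s,t)\big)\le cR^\epsilon\qquad\text{on }D_T.\tag{5.3}$$
Let $V=\nabla_hZ(s^0,h)$, a $d\times N$ Gaussian matrix, and let $X(s,t)=Z(t,h)-Z(s,h)$. The difference $B(t)-B(s)-X(s,t)-V(H(t)-H(s))$ is the sum of
$$Z(t,H(t))-Z(t,H(s))-V(H(t)-H(s))\quad\text{and}\quad Z(t,H(s))-Z(s,H(s))-X(s,t).$$
Integrate the $h$-gradient along segments, and use (2.1) and (5.3). On $D_T$, both terms have $L^2(\mathbb P)$-norm at most $cR^{-1-\alpha\delta/2+O(\epsilon)}$. Consequently $S(D_T)/M_R=\Psi_R(V)+o_P(1)$, where
$$\Psi_R(y)=\frac1{M_R}\int_{\mathcal U_R}\int_{D_T}e^{\mathrm i\langle u,X(s,t)+y(H(t)-H(s))\rangle}\,ds\,dt\,du.$$

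*Step 3: concentration.* The covariance of $Z_0(\bullet,h)$ is a constant multiple of
$$\prod_\ell\big(t_\ell^{2h_\ell}+(t'_\ell)^{2h_\ell}-|t_\ell-t'_\ell|^{2h_\ell}\big).$$
Its second derivatives are bounded by $c(\min_\ell|t_\ell-t'_\ell|)^{-2}$. Suppose that $(s,t),(s',t')\in D_T$ and $|s_\ell-s'_\ell|\ge R^{-2\delta}$ for all $\ell$. Then, for $u,u'\in\mathcal U_R$,
$$|\operatorname{Cov}(\langle u,X(s,t)\rangle,\langle u',X(s',t')\rangle)|\le cR^{2+4\delta-2(1-\epsilon)/\beta}\le cR^{-\delta},$$
because $\beta<1$ and $\delta,\epsilon$ are small. The remaining pairs $(s,s')$ form a fraction at most $cR^{-\delta}$ of $T^2$.

For jointly Gaussian $\eta,\eta'$ one has $|\operatorname{Cov}(e^{\mathrm i\eta},e^{\mathrm i\eta'})|\le|\operatorname{Cov}(\eta,\eta')|$. Hence $\operatorname{Var}\Psi_R(y)\le cR^{-\delta+O(\epsilon)}$, uniformly in real $y$. By (5.3), $\Psi_R$ is Lipschitz with constant $cR^{O(\epsilon)}$. Put $\psi_R(y)=\mathbb E\Psi_R(y)$. Chebyshev's inequality on a net of $R^{O(\epsilon)}$ points shows that $\Psi_R-\psi_R\to0$ in probability, uniformly on each compact set. Therefore
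$$S(T^2)/M_R=\psi_R(V)+o_P(1).\tag{5.4}$$

*Step 4: the limit is positive.* The function
$$\psi_R(y)=\frac1{M_R}\int_{\mathcal U_R}\int_{D_T}\exp\Big(-\tfrac12|u|^2\|K_{t,h}-K_{s,h}\|^2+\mathrm i\langle u,y(H(t)-H(s))\rangle\Big)\,ds\,dt\,du$$
extends to an entire function of $y\in\mathbb C^{d\times N}$. By (2.3), (5.3) and the substitution $t_\ell-s_\ell=R^{-1/h_\ell}v_\ell$,
$$|\psi_R(y)|\le c\int_{\mathbb R^N}\exp\big(-c^{-1}\rho_h(0,v)^2+c|y|(1+\rho_h(0,v))\big)\,dv.$$
So the $\psi_R$ are locally uniformly bounded. Restricting the integral to $|t_\ell-s_\ell|\le R^{-1/h_\ell}$ and using (2.1) gives $\psi_R(0)\ge c^{-1}$ for large $R$.

By Montel's theorem, along some sequence $R\to\infty$, the $\psi_R$ converge locally uniformly to an entire function $\psi$ with $\psi(0)>0$. The centered Gaussian matrix $V$ has a density on a linear subspace, and the restriction of $\psi$ to that subspace is analytic and not identically zero. Thus $\psi(V)\ne0$ almost surely. By (5.4), $\psi(V)$ is a limit of non-negative variables, so it is positive.

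Passing to a further subsequence in (5.2), we obtain almost surely
$$\limsup_{R\to\infty}R^{Q_*-d+N\delta}\int_{\mathcal U_R}|\hat\mu_I(u)|^2\,du>0.$$
If the compactly supported density of $\mu_I$ belongs to $C^\gamma$, this integral is $O(R^{-2\gamma})$, and so $2\gamma\le Q_*-d+N\delta$. Let $\delta\to0$ along a sequence. $\square$

## 6. Failure of sectorial local non-determinism

The field $B_0$ is *sectorially locally non-deterministic* on $I$ if there is $c>0$ such that, for all $n$ and all $t,t^1,\dots,t^n\in I$,
$$\operatorname{Var}(B_0(t)\mid B_0(t^1),\dots,B_0(t^n))\ge c\sum_{\ell=1}^N\min_j|t_\ell-t^j_\ell|^{2H_\ell(t)}.\tag{6.1}$$
Wu and Xiao [17] proved this for constant $H$. It is known that a rough Hurst function can change the geometry of the paths; see Balança [3]. We show that it can destroy (6.1) even under Condition A.

Fix $h_0\in(0,1)$ and $\kappa$ with $h_0<\kappa<\min\{1,h_0+\frac12\}$, and let
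$$w(t)=h_0+\eta\sum_{j\ge1}2^{-j\kappa}\cos(2^jt).$$
Choose $\eta>0$ so small that $w$ takes its values in an interval $J=[\alpha,\beta]\subset(0,1)$ with $\beta\le\kappa<\alpha+\frac12$. The function $w$ is $\kappa$-Hölder continuous, so $H(t)=(w(t_1),\dots,w(t_N))$ satisfies Condition A.

**Theorem 6.1.** *For this $H$ and every non-degenerate interval $T=[a',b']\subseteq I$,*
$$\operatorname{Var}(B_0(t)\mid B_0(s),\ s\in T)=0.$$
*This holds for all $t\in I$ in the harmonizable case, and for all $t\in I$ with $t_\ell\le b'_\ell$ for every $\ell$ in the moving average case. In both cases (6.1) fails on every interval.*

**Proof.** The closed span of $\{K_{s,H(s)}:s\in T\}$ is the tensor product of the corresponding one-parameter spans. So we may take $N=1$. Let $\phi\in\mathfrak H$ be orthogonal to $k_{s,w(s)}$ for all $s\in T$. Put $F(t,h)=\langle k_{t,h},\phi\rangle$ and $F_j=\partial_h^jF$. These real functions are jointly continuous, and they are analytic in $h\in(0,1)$.

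Fix $\theta$ with $\kappa<\theta<\min\{1,\alpha+\frac12\}$. For $h\in J$ and $0<\delta<1$,
$$\int_T|F_j(t+\delta,h)-F_j(t,h)|^2\,dt\le c_j\delta^{2\theta}.$$
Indeed, the frequencies $|\xi|\le1$ contribute $O(\delta)$ to the difference, pointwise in $t$. For $|\xi|>1$, use Plancherel's theorem and
$$|e^{\mathrm i\delta\xi}-1|\,|\xi|^{-h-1/2}(1+\log|\xi|)^j\le c_j\delta^\theta.$$
The inequality $\sup_J|f|^2\le c\int_J(|f|^2+|f'|^2)$, applied in the variable $h$, now gives
$$\int_T\sup_{h\in J}|F_j(t+\delta,h)-F_j(t,h)|^2\,dt\le c_j\delta^{2\theta}.\tag{6.2}$$

On the other hand, let $T'$ be any non-degenerate interval and take $\delta=\pi2^{-i}$. In $w(t+\delta)-w(t)$, the terms of index greater than $i$ vanish, and the $i$th term is $-2\eta2^{-i\kappa}\cos(2^it)$. Integrate against $\chi(t)e^{-\mathrm i2^it}$, where $\chi$ is a smooth bump function supported in $T'$. The terms of index less than $i$ contribute $O(2^{-ip})$ for every $p$. Hence, for large $i$,
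$$\int_{T'}|w(t+\delta)-w(t)|^2\,dt\ge c^{-1}\delta^{2\kappa}.\tag{6.3}$$

We claim that $F_j(t,w(t))=0$ on $T$ for all $j$. For $j=0$ this is the choice of $\phi$. Suppose that it holds for $j$, but that $F_{j+1}(t_0,w(t_0))\ne0$ at an interior point $t_0$ of $T$. For $t$ in a small interval $T'$ around $t_0$ and small $\delta$, the mean value theorem gives
$$\begin{aligned}c^{-1}|w(t+\delta)-w(t)|&\le|F_j(t,w(t+\delta))-F_j(t,w(t))|\\&=|F_j(t,w(t+\delta))-F_j(t+\delta,w(t+\delta))|.\end{aligned}$$
This contradicts (6.2) and (6.3), since $\theta>\kappa$. The claim follows by induction and continuity. By analyticity, $F=0$ on $T\times(0,1)$.

In the harmonizable case,
$$F(t,h)=2\int_0^\infty\xi^{-h-1/2}\operatorname{Re}\big[(e^{\mathrm it\xi}-1)\overline{\phi(\xi)}\big]\,d\xi.$$
By uniqueness of the Mellin transform, for almost every $\xi>0$ the real part vanishes for all rational $t\in T$. The functions $\cos(t\xi)-1$ and $\sin(t\xi)$ are linearly independent on $T$, so $\phi=0$. The closed span is therefore all of $\mathfrak H$.

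In the moving average case, $F(t,h)=\int\tilde k_{t,h}(y)f(y)\,dy$, where $f\in L^2(\mathbb R)$ has Fourier transform $\phi$. For $h\in(\frac12,1)$ and $\chi\in C_c^\infty(a',b')$, integration by parts gives
$$0=-\int\chi'(t)F(t,h)\,dt=(h-\tfrac12)\int_0^\infty v^{h-3/2}\Big(\int\chi(t)f(t-v)\,dt\Big)dv.$$
The inner integral is bounded, continuous and square integrable in $v$, so the outer integral converges absolutely. By uniqueness of the Mellin transform, the inner integral vanishes for all $v>0$. Hence $f=0$ almost everywhere on $(-\infty,b')$. The closed span thus contains $k_{t,h}$ for every $0<t\le b'$ and every $h$.

Finally, return to general $N$. Inside any given interval, choose $t$ and $T$ with $t_\ell<a'_\ell$ for all $\ell$, and let $(t^j)$ be dense in $T$. As $n\to\infty$, the left-hand side of (6.1) tends to zero, while the right-hand side stays bounded away from zero. $\square$
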